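\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\NP}{{\bf NP}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\rH}{{\rm H}^2}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
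\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Nevanlinna--Pick interpolation on symmetric domains]{The quaternionic Nevanlinna--Pick problem for arbitrary axially symmetric slice domains and arbitrary sets of nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for the existence and for the uniqueness of a slice regular function bounded by one and taking prescribed values on an arbitrary subset of an arbitrary axially symmetric slice domain. The conditions involve a compact family of Pick matrices. On a simply connected domain these are built from scalar kernels, however many holes the slices have. On finitely connected domains with analytic boundary we show that the family cannot be reduced, so that this simplification occurs only in the simply connected case. Finally, we parametrize all solutions for any set of nodes in the ball, and show that such a parametrization fails when the slices have holes.
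\end{abstract}

\maketitle

\section{Introduction}

Let $\HH$ be the skew field of quaternions, $\B$ its open unit ball and $\Sp=\{I\in\HH: I^2=-1\}$. A quaternion $p=x+Iy$ lies in the plane $\C_I=\R+I\R$ and on the sphere $[p]=x+\Sp y$. We write $\iota$ for the imaginary unit of $\C$, and $\D$, $\T$ for the unit disk and circle. Throughout, $D\subset\C$ is a connected open set which is symmetric about $\R$ and omits at least two points, and
$$
\Omega=\{x+Iy:\ x+\iota y\in D,\ I\in\Sp\}.
$$
Every axially symmetric slice domain is of this form, except $\HH$ and $\HH$ with one real point removed. A differentiable function $f:\Omega\to\HH$ is {\em slice regular} \cite{gs} if $(\partial_x+I\partial_y)f(x+Iy)=0$ for each $I\in\Sp$. We denote the set of such functions by $\cR(\Omega)$, and the subset of those with $|f|\le1$ by $\cR(\Omega,\overline\B)$. On the two excluded domains all bounded slice regular functions are constant. We study the following problem.

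\medskip

$\NP$: {\em Given a finite or infinite set $\cZ\subset\Omega$ of nodes and quaternions $s_p$ $(p\in\cZ)$, find $S\in\cR(\Omega,\overline\B)$ with $S(p)=s_p$ for all $p\in\cZ$.}

\medskip

A solvable problem is {\em determinate} if its solution is unique, and {\em indeterminate} otherwise. For $\Omega=\B$ and finitely many nodes $p_1,\dots,p_n$ with values $s_1,\dots,s_n$, Alpay, Bolotnikov, Colombo and Sabadini \cite{abcs} proved three results about the matrix
\begin{equation}\label{pick}
P=\Big[\sum_{k\ge0}p_i^k(1-s_i\bar s_j)\bar p_j^k\Big]_{i,j=1}^n .
\end{equation}
The problem is solvable if and only if $P\ge0$. If $P\ge 0$ and no three nodes lie on one sphere $[p]$, it is determinate if and only if $P$ is singular. If $P>0$, its solutions are given by a linear fractional formula with a free parameter.

Later work treats boundary conditions \cite{aacks}, tangential and operator-valued data \cite{abcs2,acs}, Hindmarsh's theorem \cite{bol} and the Schur algorithm at real nodes \cite{bc}. As far as we know, all of it takes place on the ball or the half-space. Our aim is to settle existence and uniqueness with no restriction on $\Omega$ or $\cZ$, and to find out how far the form of the three results above survives.

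We first define the Pick matrices. Realize $\HH$ as the set of matrices $\left[\begin{smallmatrix}a&b\\-\bar b&\bar a\end{smallmatrix}\right]$ in the algebra $\M$ of complex $2\times2$ matrices. Then $\M=\HH\oplus\iota\HH$, and we put $(X_1+\iota X_2)^\sharp=X_1-\iota X_2$ for $X_1,X_2\in\HH$. The Hardy space $\rH$ consists of the series $g(p)=\sum p^kg_k$ with $\|g\|^2=\sum|g_k|^2<\infty$. Each of them is also a matrix function $g(\zeta)=\sum\zeta^kg_k$ on $\D$. We regard $\rH$ and $\HH^n$ as {\em real} Hilbert spaces.

Fix $x_0\in D\cap\R$. Let $\pi:\D\to D$ be the universal covering with $\pi(0)=x_0$ and $\pi'(0)>0$, and let $\Gamma$ be its deck group. The Taylor coefficients of $\pi$ are real. Hence $\Gamma$ is invariant under $\gamma\mapsto\bar\gamma$, where $\bar\gamma(\zeta)=\overline{\gamma(\bar\zeta)}$, and $\pi$ also maps $\B$ onto $\Omega$. For each node $p$ fix a point $\hat p\in\B$ with $\pi(\hat p)=p$.

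\begin{definition}
A homomorphism $\rho:\Gamma\to U(2)$ is {\em admissible} if $\rho(\bar\gamma)=\rho(\gamma)^\sharp$ for all $\gamma\in\Gamma$. For such $\rho$ we let
$$
\rH_\rho=\{g\in\rH:\ g(\gamma(\zeta))=g(\zeta)\rho(\gamma)^*\ \text{ for all }\gamma\in\Gamma,\ \zeta\in\D\}.
$$
\end{definition}

The admissible representations form a compact set under pointwise convergence. For nodes $p_1,\dots,p_n$ with values $s_1,\dots,s_n$, define real-linear maps on $\rH_\rho$ by
$$
A_\rho g=\big(g(\hat p_j)\big)_{j=1}^n,\qquad B_\rho g=\big((s_j\star g)(\hat p_j)\big)_{j=1}^n,\qquad C_\rho g=g(0),
$$
where $(s\star g)(p)=\sum p^ksg_k$, and put
$$
P_\rho=A_\rho A_\rho^*-B_\rho B_\rho^*,\qquad N_\rho=B_\rho C_\rho^*,\qquad c_\rho=\|C_\rho\|^2 .
$$
The {\em Pick matrix} $P_\rho$ is real symmetric of size $4n$. If $\Omega=\B$ and $x_0=0$, then $\Gamma$ is trivial, $P_\rho$ acts on $\HH^n$ as the matrix \eqref{pick}, $c_\rho=1$, and $N_\rho$ is the column $N$ with entries $s_j$.

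\begin{theorem}\label{T:exist}
The problem $\NP$ is solvable if and only if $P_\rho\ge0$ for every admissible $\rho$ and every finite set of nodes.
\end{theorem}

\begin{theorem}\label{T:unique}
A solvable problem $\NP$ is indeterminate if and only if both of the following conditions hold:
\begin{enumerate}
\item[(a)] some nonzero bounded function in $\cR(\Omega)$ vanishes on $\cZ$;
\item[(b)] there is $\varepsilon>0$ such that $c_\rho P_\rho\ge\varepsilon N_\rho N_\rho^*$ for every admissible $\rho$ and every finite set of nodes.
\end{enumerate}
\end{theorem}

On the ball this is a quaternionic counterpart of the criteria of Denjoy \cite{denjoy} and Nevanlinna \cite{nev}.

\begin{corollary}\label{C:ball}
A solvable problem on $\B$ is indeterminate if and only if $\sum(1-|p|)<\infty$, with one term for each sphere $[p]$ meeting $\cZ$, and there is $\varepsilon>0$ such that $P\ge\varepsilon NN^*$ for every finite set of nodes.
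\end{corollary}

The domain $\Omega$ can be simply connected even when $D$ has infinitely many holes. Examples are the complements of closed subsets of $\R$, and the domains obtained from $\B$ by removing disjoint closed balls with real centers. On all simply connected domains the Pick matrix keeps the shape \eqref{pick}.

\begin{theorem}\label{T:scalar}
Let $\Omega$ be simply connected. For each character $\chi$ of $\Gamma$, the space of complex-valued $\varphi\in H^2(\D)$ with $\varphi\circ\gamma=\overline{\chi(\gamma)}\varphi$ for all $\gamma$ has an orthonormal basis $(\varphi_k)$ with real Taylor coefficients. The problem $\NP$ is solvable if and only if
\begin{equation}\label{scalarpick}
\Big[\sum_k\varphi_k(\hat p_i)(1-s_i\bar s_j)\overline{\varphi_k(\hat p_j)}\Big]_{i,j=1}^n\ge0
\end{equation}
for every $\chi$ and every finite set of nodes.
\end{theorem}

Call $\Omega$ {\em regular} if $D$ is bounded and $\partial D$ consists of finitely many disjoint analytic Jordan curves. Say that a set $\cK$ of admissible representations {\em suffices} if every problem with finitely many nodes and with $P_\rho\ge0$ for all $\rho\in\cK$ is solvable. Call $\rho$ and $u^{-1}\rho u$ {\em equivalent} when $u$ is a unit quaternion.

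\begin{theorem}\label{T:sharp}
Let $\Omega$ be regular. A closed set of admissible representations suffices if and only if it meets every equivalence class. In particular:
\begin{enumerate}
\item some finite set suffices if and only if $D$ is simply connected;
\item the scalar ones suffice if and only if $\Omega$ is simply connected;
\item those with commutative range suffice if and only if $\pi_1(\Omega)$ is abelian.
\end{enumerate}
\end{theorem}

Some restriction on $\Omega$ is needed here: deleting a nonreal sphere $[p]$ from $\B$ changes the topology but not the bounded functions. Our last theorem concerns the description of all solutions.

\begin{theorem}\label{T:param}
{\rm (1)} Let $D$ be simply connected and let $\NP$ be indeterminate, with any set of nodes. Then there are $U_{ij}\in\cR(\Omega,\overline\B)$ with $U_{22}(x_0)=0$ such that
\begin{equation}\label{lft}
\cE\mapsto S=U_{11}+U_{12}\star\cE\star(1-U_{22}\star\cE)^{-\star}\star U_{21}
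\end{equation}
is a bijection from $\cR(\Omega,\overline\B)$ onto the set of solutions.

{\rm (2)} If $\Omega$ is regular and $D$ is not simply connected, there is an indeterminate problem with finitely many nodes whose solution set has no such description.
\end{theorem}

We do not offer a substitute for \eqref{lft} when $D$ is multiply connected.

Families of Pick matrices indexed by characters were introduced by Abrahamse \cite{abr} for finitely connected plane domains. Ball \cite{ball} treated matrix functions by means of unitary representations, and Raghupathi \cite{rag} treated scalar functions for Fuchsian groups of convergence type with finite-dimensional defect space. For regular $\Omega$ and finite $\cZ$, a solvability test involving {\em all} representations into $U(2)$ can be derived from Ball's work. The main points here are the uniqueness criterion, the absence of hypotheses on $\Omega$ and $\cZ$, and the exact determination of the representations that matter. These correspond to flat Quaternionic bundles of rank two, in the terminology of \cite{sch}. Testing a Pick problem against all boundary weights is an idea found in \cite{clw}. The perturbation argument in Section \ref{S:det} adapts the classical proof that the Ahlfors function is unique \cite{fisher69}. For the complex annulus, the need for all of Abrahamse's kernels was shown in \cite{ballcl}, and the failure of the value sets to be disks in \cite{heins}.

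Section \ref{S:stem} recalls the matrix form of slice regular functions. Theorem \ref{T:exist} is proved in Section \ref{S:exist}, and Theorem \ref{T:unique} in Section \ref{S:det}. Sections \ref{S:sc} and \ref{S:reg} deal with simply connected and regular domains, respectively. Theorem \ref{T:param} is proved in Section \ref{S:indet}.

\section{Slice regular functions and stem functions}\label{S:stem}

The map $\sharp$ is an antilinear automorphism of $\M$ which commutes with the adjoint and fixes exactly $\HH$. We have $X^\sharp=(\adj X)^*$, where $\adj X=({\rm tr}\,X)1-X$ is the adjugate. For $X=X_1+\iota X_2$ and $I\in\Sp$ put
$$
X[I]=X_1+IX_2\in\HH,\qquad e_I=\tfrac12(1-\iota I).
$$
The matrices $e_I$ are exactly the orthogonal projections of rank one. They satisfy $e_I^\sharp=e_{-I}=1-e_I$ and $e_I\iota=e_II$. Since quaternions are multiples of unitary matrices,
\begin{equation}\label{eI}
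e_IX=e_I\,X[I],\qquad \|e_IX\|=|X[I]|,\qquad \|X\|=\max_{I\in\Sp}|X[I]| .
\end{equation}

A {\em stem function} is a holomorphic $\M$-valued function $F$ on a symmetric open set with $F(\bar z)=F(z)^\sharp$. By the representation formula \cite{cgss,gp}, the relation $f(x+Iy)=F(x+\iota y)[I]$ identifies $\cR(\Omega)$ with the set of stem functions on $D$. The $\star$-product becomes the pointwise matrix product. From now on we use one letter for $f$ and $F$. The variables $z,\zeta$ are complex, and $p,q$ are quaternionic. We record four consequences, in which $p=x+Iy$ and $z=x+\iota y$.
\begin{enumerate}
\item[(S1)] $f\in\cR(\Omega,\overline\B)$ if and only if $\|f(\cdot)\|\le1$ on $D$.
\item[(S2)] $f(p)=s$ if and only if $e_If(z)=e_Is$. In that case $(f\star g)(p)=(s\star g)(p)$ for every $g$. Conversely, this last equality for one $g$ with $g(z)$ invertible implies $f(p)=s$.
\item[(S3)] $\det f(z)=0$ if and only if $f$ vanishes somewhere on $[p]$.
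\item[(S4)] $\det f$ is a scalar stem function, equal to $|f|^2$ on the real axis. Hence $\det f\not\equiv0$ unless $f\equiv0$.
\end{enumerate}

Composition with $\pi$ identifies $\cR(\Omega)$ with the $\Gamma$-invariant stem functions on $\D$. With $\tau=\frac12{\rm tr}$ and normalized Lebesgue measure $m$ on $\T$, the norm of $\rH$ is given by $\|g\|^2=\int\tau(g^*g)\,dm$.

\begin{lemma}\label{L:div}
Let $\rho$ be admissible and let $g$ be a stem function on $\D$ with $g\circ\gamma=g\rho(\gamma)^*$ for all $\gamma\in\Gamma$. Let $\hat q\in\B$ and $q=\pi(\hat q)$. Then $g(\hat q)=0$ if and only if $(\pi-q)^{-1}g$ is holomorphic on $\D$.
\end{lemma}

\begin{proof}
The ``if'' part follows from (S2). For the converse, write $\hat q=\xi+I\eta$ and $z_0=\pi(\xi+\iota\eta)=x+\iota y$, so that $q=x+Iy$. If $g(\hat q)=0$, then $e_Ig=0$ on the whole fiber $\pi^{-1}(z_0)$. Applying $\sharp$ gives $e_{-I}g=0$ on $\pi^{-1}(\bar z_0)$. If $y=0$, it follows that $g$ vanishes at the zeros of $\pi-x$, which are simple. If $y\ne0$, use
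$$
(z-q)^{-1}=\frac{z-\bar q}{(z-z_0)(z-\bar z_0)},\qquad z_0-\bar q=2\iota y\,e_I,\qquad \bar z_0-\bar q=-2\iota y\,e_{-I}. \qedhere
$$
\end{proof}

\section{The spaces $\rH_\rho$ and the solvability criterion}\label{S:exist}

Let $\cW$ be the set of measurable, positive definite, $\Gamma$-invariant functions $W:\T\to\M$ such that $W$ and $W^{-1}$ are bounded and $W(\bar\zeta)=W(\zeta)^\sharp$ almost everywhere.

\begin{lemma}\label{L:fact}
For each $W\in\cW$ there are an admissible $\rho$ and a function $G\in\rH_\rho$ such that $G$ and $G^{-1}$ are bounded on $\D$ and $GG^*=W$ a.e.\ on $\T$.
\end{lemma}

\begin{proof}
By the Wiener--Masani theorem \cite{wm}, $W=GG^*$ with $G$ and $G^{-1}$ bounded and holomorphic, and $G$ is unique up to a constant unitary factor on the right. Normalize it by $G(0)>0$. The function $G(\bar\zeta)^\sharp$ is another factor with this normalization, so $G$ is a stem function. Each $G\circ\gamma$ is a factor too, so $G\circ\gamma=G\rho(\gamma)^*$ with $\rho(\gamma)$ unitary. Composing two such identities shows that $\rho$ is a homomorphism. It is admissible because
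$$
G(\bar\gamma(\zeta))=G(\gamma(\bar\zeta))^\sharp=G(\zeta)\big(\rho(\gamma)^\sharp\big)^*.\qedhere
$$
\end{proof}

Write $\rH_1$ for the space attached to the trivial representation. We view the elements of $\rH_1\oplus\rH_1$ as $4\times2$ matrix functions.

\begin{lemma}\label{L:minimax}
Let $\cC\subset\rH_1\oplus\rH_1$ be closed and convex. Suppose that for each $W\in\cW$ there is $X\in\cC$ with
\begin{equation}\label{weighted}
\int\tau(X^*XW)\,dm\le\int\tau(W)\,dm .
\end{equation}
Then some $X\in\cC$ satisfies $X^*X\le1$ on $\D$.
\end{lemma}

\begin{proof}
For $0<\eta<1$ put
$$
\cW_\eta=\Big\{W\in\cW:\ W\ge\eta,\ \int\tau(W)\,dm=1\Big\},\qquad \cC_\eta=\{X\in\cC:\ \|X\|^2\le1/\eta\}.
$$
Both sets are convex, and $\cC_\eta$ is weakly compact. If $W\in\cW_\eta$, any $X\in\cC$ satisfying \eqref{weighted} lies in $\cC_\eta$. The left side of \eqref{weighted} is affine in $W$, and convex and weakly lower semicontinuous in $X$. Ky Fan's minimax theorem \cite{fan} therefore gives one $X_\eta\in\cC_\eta$ satisfying \eqref{weighted} for all $W\in\cW_\eta$. Taking $W=1$ gives $\|X_\eta\|\le1$. A weak cluster point $X\in\cC$ of $X_\eta$, as $\eta\to0$, satisfies \eqref{weighted} for every $W\in\cW$.

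Let $\Pi(\zeta)$ be the spectral projection of $X(\zeta)^*X(\zeta)$ for $(1,\infty)$. Then $\Pi+\delta\in\cW$ for every $\delta>0$, and \eqref{weighted} gives $\int\tau((X^*X-1)_+)\,dm\le\delta$. Thus $X^*X\le1$ a.e.\ on $\T$, and hence on $\D$.
\end{proof}

The operator $C_\rho$ commutes with left multiplication by unit quaternions, which is orthogonal on $\rH_\rho$ and on $\HH$. So $C_\rho C_\rho^*$ is a symmetric operator on $\HH$ commuting with all left multiplications. Such an operator is a real scalar, and therefore $C_\rho C_\rho^*=c_\rho$.

The next result underlies both Theorem \ref{T:exist} and Theorem \ref{T:unique}.

\begin{proposition}\label{P:key}
For $0\le t<1$ the following are equivalent.
\begin{enumerate}
\item There are a solution $S$ of $\NP$ and $\Psi\in\cR(\Omega)$ with $\Psi(x_0)=t$ and $S^*S+\Psi^*\Psi\le1$ on $D$.
\item For every admissible $\rho$ and every finite set of nodes,
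\begin{equation}\label{border}
\begin{bmatrix}P_\rho&-tN_\rho\\-tN_\rho^*&(1-t^2)c_\rho\end{bmatrix}\ge0 .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
The matrix in \eqref{border} equals ${\bf A}{\bf A}^*-{\bf B}{\bf B}^*$, where
$$
{\bf A}(h_1,h_2)=(A_\rho h_1,\,C_\rho h_2),\qquad {\bf B}g=(B_\rho g,\,tC_\rho g).
$$
By Douglas' lemma \cite{douglas}, it is positive semidefinite if and only if for each $g\in\rH_\rho$ there are $h_1,h_2\in\rH_\rho$ with
\begin{equation}\label{lift}
h_1(\hat p)=(s_p\star g)(\hat p),\qquad h_2(0)=tg(0),\qquad\|h_1\|^2+\|h_2\|^2\le\|g\|^2
\end{equation}
for the finitely many nodes $p$ under consideration. By weak compactness, (2) is equivalent to the same statement, for every $\rho$, with $p$ running through all of $\cZ$.

If (1) holds, then $h_1=(S\circ\pi)g$ and $h_2=(\Psi\circ\pi)g$ satisfy \eqref{lift}, by (S2).

Assume (2). Let $\cC$ be the closed convex set of pairs $(X_1,X_2)\in\rH_1\oplus\rH_1$ with $X_1(\hat p)=s_p$ for all $p\in\cZ$ and $X_2(0)=t$. Given $W\in\cW$, take $\rho$ and $G$ from Lemma \ref{L:fact}, and take $h_1,h_2$ satisfying \eqref{lift} for $g=G$. The pair $X=(h_1G^{-1},h_2G^{-1})$ is $\Gamma$-invariant and belongs to $\cC$ by (S2). Moreover,
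$$
\int\tau(X^*XW)\,dm=\|h_1\|^2+\|h_2\|^2\le\|G\|^2=\int\tau(W)\,dm .
$$
Lemma \ref{L:minimax} yields a contractive element of $\cC$. It has the form $(S\circ\pi,\Psi\circ\pi)$ with $S$ and $\Psi$ as in (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:exist}]
Take $t=0$ in Proposition \ref{P:key}.
\end{proof}

\section{The determinate case}\label{S:det}

For general matrix functions, a problem may determine a solution in some directions and leave it free in others. Property (S4) excludes this here. We use it through the following observation. If $X,Y\in\M$ and $X^*X+Y^*Y\le1$, then the smaller singular value of $Y$ is at least $|\det Y|$, so
\begin{equation}\label{detineq}
\|X\|^2\le1-|\det Y|^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:unique}]
The problem is solvable, so all $P_\rho$ are positive semidefinite. For $0<t<1$, inequality \eqref{border} is then equivalent to
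$$
c_\rho P_\rho\ge\frac{t^2}{1-t^2}N_\rho N_\rho^* .
$$
This follows by taking a Schur complement if $c_\rho>0$, while $N_\rho=0$ if $c_\rho=0$. Hence (b) holds if and only if statement (1) of Proposition \ref{P:key} holds for some $t\in(0,1)$.

Assume (a) and (b). Take $S$ and $\Psi$ as in that statement, and a nonzero $Y\in\cR(\Omega,\overline\B)$ vanishing on $\cZ$. By \eqref{detineq}, $\|S\|\le1-\frac12|\det\Psi|^2$ on $D$. So $S+\frac12(\det\Psi)^2Y$ is a solution. It differs from $S$ because $\det\Psi(x_0)=t^2\ne0$.

Conversely, write two distinct solutions as $S\pm Y$. Then $S$ is a solution, and $Y$ is nonzero, bounded and vanishes on $\cZ$. This gives (a). Averaging the inequalities $(S\pm Y)^*(S\pm Y)\le1$ gives $S^*S+Y^*Y\le1$. Thus $\|S\|^2\le1-|d|^2$, where $d=\det Y\not\equiv0$. The subharmonic function $\|S\|$ is then not identically one, so $\|S\|<1$ throughout $D$.

Let $k\ge0$ be the order of $d$ at $x_0$, and put $\Psi(z)=\eta\,d(z)/(z-x_0)^k$ with $\eta$ real. For small $|\eta|$ we have $\|S\|^2+|\Psi|^2\le1$ on $D$. Indeed, this holds on a fixed closed disk in $D$ centered at $x_0$ by compactness, and outside that disk because $|\Psi|\le|d|$ there. We can choose such an $\eta$ with $\Psi(x_0)\in(0,1)$, and (b) follows.
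\end{proof}

\begin{proof}[Proof of Corollary \ref{C:ball}]
Only (a) needs to be identified. If a nonzero bounded $Y$ vanishes on $\cZ$, then $\det Y$ vanishes at $x\pm\iota y$ for each node $x+Iy$. These points therefore satisfy the Blaschke condition. Conversely, if they do, the Blaschke product with these zeros is a scalar stem function vanishing on $\cZ$.
\end{proof}

\section{Simply connected domains}\label{S:sc}

Let $D^\pm=\{z\in D:\pm{\rm Im}\,z>0\}$. The set $\Omega\setminus\R$ is homeomorphic to $D^+\times\Sp$, and $\Omega\cap\R$ is a closed submanifold of $\Omega$ of codimension three. Hence $D^+$ is connected and $\pi_1(\Omega)\cong\pi_1(D^+)$. This group is free.

For each component $J$ of $D\cap\R$ not containing $x_0$, choose a path from $x_0$ to $J$ whose interior lies in $D^+$. Let $\beta_J$ be the loop which follows this path and returns along its mirror image.

\begin{proposition}\label{P:reps}
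Admissible representations correspond bijectively to the choices of a homomorphism $\pi_1(D^+)\to U(2)$ and of unimodular scalars $\rho(\beta_J)$.
\end{proposition}

\begin{proof}
The domain $D$ is obtained by gluing its upper and lower halves along the components of $D\cap\R$, which are intervals. By van Kampen's theorem, $\Gamma\cong\pi_1(D,x_0)$ is the free product of $\pi_1(D^+)$, $\pi_1(D^-)$ and the free group on the $\beta_J$. The involution $\gamma\mapsto\bar\gamma$ is reflection of loops. It interchanges the first two factors and sends $\beta_J$ to $\beta_J^{-1}$.

Admissibility need only be checked on generators. On the first two factors it says that the restriction to $\pi_1(D^-)$ is determined by the restriction to $\pi_1(D^+)$, which is arbitrary. For $U=\rho(\beta_J)$ it says that $U^*=U^\sharp=(\adj U)^*$. This means $U=({\rm tr}\,U)1-U$, that is, $U$ is scalar.
\end{proof}

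\begin{proof}[Proof of Theorem \ref{T:scalar}]
By Proposition \ref{P:reps}, the admissible representations are exactly the characters $\chi$ of $\Gamma$ times the identity matrix. In particular $\chi(\bar\gamma)=\overline{\chi(\gamma)}$. The scalar space in the theorem is thus invariant under $\varphi(\zeta)\mapsto\overline{\varphi(\bar\zeta)}$, so it has an orthonormal basis $(\varphi_k)$ fixed by this conjugation.

The elements of $\rH_\chi$ are the sums $g=\sum\varphi_ka_k$ with $a_k\in\HH$ and $\|g\|^2=\sum|a_k|^2<\infty$. We have
$$
g(\hat p)=\sum_k\varphi_k(\hat p)a_k,\qquad(s\star g)(\hat p)=\sum_k\varphi_k(\hat p)sa_k .
$$
For $y\in\HH^n$, the $k$-th coordinates of $A_\chi^*y$ and $B_\chi^*y$ are therefore $\sum_j\overline{\varphi_k(\hat p_j)}y_j$ and $\sum_j\bar s_j\overline{\varphi_k(\hat p_j)}y_j$. So $P_\chi$ acts on $\HH^n$ as the matrix in \eqref{scalarpick}, and Theorem \ref{T:exist} applies.
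\end{proof}

\begin{example}
On the shell $r<|p|<1$, with $r>0$, the problem is solvable if and only if
$$
\Big[\sum_{k\in\mathbb Z}\frac{p_i^k(1-s_i\bar s_j)\bar p_j^k}{1+\lambda r^{2k}}\Big]_{i,j=1}^n\ge0
$$
for all $\lambda\in(r^2,1]$ and all finite sets of nodes. To see this, let $\mu_\lambda$ be normalized arc length on $|z|=1$ plus $\lambda$ times normalized arc length on $|z|=r$. Let $\omega$ be harmonic measure at $x_0$, and let $u_\lambda$ be the outer function with $|u_\lambda|^2=(d\mu_\lambda/d\omega)\circ\pi$ and $u_\lambda(0)>0$. If $\lambda=r^{2t}$, then $u_\lambda/u_1$ is a branch of $\pi^t$, so the character of $u_\lambda$ runs through all characters. We may take $\varphi_k=u_\lambda\pi^k(1+\lambda r^{2k})^{-1/2}$. The factors $u_\lambda(\hat p_j)$ change \eqref{scalarpick} only by a congruence.
\end{example}

\section{Regular domains}\label{S:reg}

In this section $\Omega$ is regular, and we use standard facts from \cite{fisher}. The image of $m$ under $\pi$ is the harmonic measure $\omega$ at $x_0$, which has a positive continuous density on $\partial D$. The space $\rH_1$ is identified with the space $\cH$ of stem functions with entries in $H^2(D)$, and these have boundary values in $L^2(\omega)$. A function $u\in L^2(\omega)$ belongs to $H^2(D)$ if and only if $\int_{\partial D}hu\,dz=0$ for all $h\in H^2(D)$.

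We also fix a scalar stem function $\theta$, holomorphic near $\overline D$, with $\theta(x_0)=0$ and $|\theta|=1$ on $\partial D$. One example is $\theta_0(z)\overline{\theta_0(\bar z)}$, where $\theta_0$ is the Ahlfors function at $x_0$.

\begin{lemma}\label{L:frame}
Let $\rho_0$ be admissible. For admissible $\rho$ near $\rho_0$ there are $G_\rho\in\rH_\rho$ with $G_\rho G_\rho^*=W_\rho\circ\pi$, where $W_\rho$ is continuous and positive definite on $\overline D$ and depends continuously on $\rho$ in the uniform norm.
\end{lemma}

\begin{proof}
Enlarge $D$ slightly to a bounded symmetric domain $\widetilde D\supset\overline D$ with the same fundamental group. The inclusion lifts to a self-map of $\D$ fixing $0$, with real coefficients, which identifies the two deck groups. It is enough to work on the covering disk of $\widetilde D$ and then compose with this map. So in this proof $\pi$ and $\Gamma$ refer to $\widetilde D$.

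For $\zeta_0\in\D$, the function $X(\zeta)=(\pi(\zeta)-\pi(\zeta_0))/(\zeta-\zeta_0)$ is bounded and vanishes on the orbit of $\zeta_0$, except at $\zeta_0$ itself. Since $\sum_\gamma|\gamma'|^2$ converges locally uniformly, the Poincar\'e series
$$
R_\rho(\zeta)=\pi'(\zeta)^{-2}\sum_{\gamma\in\Gamma}X(\gamma(\zeta))\,\gamma'(\zeta)^2\rho(\gamma)
$$
is holomorphic, and it is continuous in $\rho$ uniformly on compact sets. It satisfies $R_\rho\circ\gamma=R_\rho\,\rho(\gamma)^*$ and $R_\rho(\zeta_0)=1/\pi'(\zeta_0)$.

For $\zeta_0=0$, the function $R_{\rho_0}$ is a stem function whose determinant vanishes on only finitely many fibers over $\overline D$. Dividing out these zeros by (S3) and Lemma \ref{L:div}, we get a stem function $G$ with $G\circ\gamma=G\rho_0(\gamma)^*$ which is invertible over $\overline D$.

By compactness, choose finitely many points $\zeta_0$ such that the corresponding series $R^{(k)}_{\rho_0}$ are not all singular at any point over $\overline D$. The functions $F_k=R^{(k)}_{\rho_0}G^{-1}$ are $\Gamma$-invariant, so we regard them as holomorphic functions near $\overline D$. Their determinants have no common zero on $\overline D$. Hence $\sum b_k\det F_k=1$ for some scalar functions $b_k$ holomorphic near $\overline D$. Put
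$$
V_\rho=\sum_k\big((b_k\adj F_k)\circ\pi\big)R^{(k)}_\rho,\qquad G_\rho(\zeta)=\tfrac12\big(V_\rho(\zeta)+V_\rho(\bar\zeta)^\sharp\big).
$$
Then $G_\rho$ is a stem function with $G_\rho\circ\gamma=G_\rho\,\rho(\gamma)^*$. It depends continuously on $\rho$, and $G_{\rho_0}=G$. The invariant function $G_\rho G_\rho^*$ has the required properties for $\rho$ near $\rho_0$.
\end{proof}

Since $G_\rho$ and $G_\rho^{-1}$ are bounded, $f\mapsto(f\circ\pi)G_\rho$ maps $\cH$ onto $\rH_\rho$. It is isometric for the norm
$$
\|f\|_\rho^2=\int_{\partial D}\tau(fW_\rho f^*)\,d\omega .
$$
We use this norm on all square integrable $f$ with $f(\bar z)=f(z)^\sharp$, and write $\dist_\rho$ for the corresponding distance.

\begin{proof}[Proof of Theorem \ref{T:sharp}]
Right multiplication by a unit quaternion $u$ maps $\rH_\rho$ isometrically onto $\rH_{u^{-1}\rho u}$. So equivalent representations give orthogonally similar Pick matrices, and the ``if'' part follows from Theorem \ref{T:exist}.

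Let $\cK$ be a nonempty closed set missing the class of $\rho_0$. We construct an unsolvable problem with $P_\rho\ge0$ for all $\rho\in\cK$. For a continuous invertible function $L:\partial D\to\M$ with $L(\bar z)=L(z)^\sharp$, put
$$
\nu(L,\rho)=\sup_{0\ne f\in\cH}\frac{\dist_\rho(f,L\cH)}{\|f\|_\rho}\le1 .
$$
This number can be expressed through $\rH_\rho$ alone, so it does not depend on the choice of $G_\rho$. By Lemma \ref{L:frame} it is continuous in $\rho$. For two such functions $L,L'$, let $\delta(L,L')$ be the larger of $\|L'L^{-1}-1\|_\infty$ and $\|L(L')^{-1}-1\|_\infty$. If $Lh$ is the orthogonal projection of $f$ onto $L\cH$, then $\|Lh-L'h\|_\rho\le\delta(L,L')\|f\|_\rho$. By symmetry,
\begin{equation}\label{stable}
|\dist_\rho(f,L\cH)-\dist_\rho(f,L'\cH)|\le\delta(L,L')\,\|f\|_\rho .
\end{equation}

\smallskip

{\em Step 1: $L$ is a uniform limit of functions $L'=\theta^{-k}Q$, where $Q$ is a stem function near $\overline D$, invertible on $\partial D$, and the zeros of $\det Q$ in $D$ are simple and nonreal.}

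By the Hartogs--Rosenthal and Runge theorems, $L$ is a uniform limit of rational matrix functions whose only pole in $\overline D$ is $x_0$. We may replace such a function $F(z)$ by $\frac12(F(z)+F(\bar z)^\sharp)$. For large $k$ the function $Q=\theta^kF$ is then a stem function near $\overline D$, and it is invertible on $\partial D$ if $F$ is close to $L$. By (S3) and Lemma \ref{L:div},
$$
Q=(z-q_1)\cdots(z-q_n)Q_0
$$
with $q_j\in\Omega$ and $Q_0$ invertible on $\overline D$. Now move the $q_j$ slightly, so that they are nonreal and lie on distinct spheres.

\smallskip

{\em Step 2: if $\nu(L,\rho)=1$, then some nonzero $f\in\cH$ is orthogonal to $L\cH$.}

Take unit vectors $f_i\in\cH$ with $\dist_\rho(f_i,L\cH)\to1$, converging weakly to some $f$. Their projections onto $L\cH$ tend to zero, so $f\perp L\cH$. Choose $L'$ as in Step 1 with $\delta(L,L')<\frac12$. The space $L'\cH$ contains $Q\cH$, and hence $(\det Q)\cH$, which has finite codimension in $\cH$. If $f=0$, then $\dist_\rho(f_i,L'\cH)\to0$, contradicting \eqref{stable}.

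\smallskip

{\em Step 3: define $L$ by $L\,d\omega=\iota^{-1}W_{\rho_0}^{-1}\,dz$ on $\partial D$. Then $\nu(L,\rho_0)=1$, and $\nu(L,\rho)<1$ if $\rho$ is not equivalent to $\rho_0$.}

The form $\iota^{-1}dz$ is the outer unit normal times arc length, so $L(\bar z)=L(z)^\sharp$. For $f,h\in\cH$, the inner product of $Lh$ and $f$ in the norm $\|\cdot\|_\rho$ is
$$
\frac1\iota\int_{\partial D}\tau(hu)\,dz,\qquad\text{where}\quad u=W_\rho f^*W_{\rho_0}^{-1};
$$
the integral is real by symmetry. The complex span of $\cH$ contains every matrix function with entries in $H^2(D)$. Thus $f\perp L\cH$ if and only if $u$ has entries in $H^2(D)$. For $\rho=\rho_0$ this holds with $f=1$, and so $\nu(L,\rho_0)=1$.

Suppose that $\nu(L,\rho)=1$, and take $f$ from Step 2. Put $Y=G_{\rho_0}^{-1}(f\circ\pi)G_\rho$. On $\T$ we have
$$
Y^*=G_\rho^{-1}(u\circ\pi)G_{\rho_0}.
$$
So both $Y$ and $Y^*$ have entries in $H^2(\D)$, and $Y$ is constant. Being a nonzero stem function, it is a nonzero quaternion. Now $Y=Y\circ\gamma=\rho_0(\gamma)Y\rho(\gamma)^*$ shows that $\rho$ is equivalent to $\rho_0$.

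\smallskip

{\em Step 4: construction of the problem.}

By Step 3 and compactness, $\beta=\max_{\rho\in\cK}\nu(L,\rho)<1$. Choose $L'=\theta^{-k}Q$ as in Step 1 with $\delta(L,L')<(1-\beta)/2$. By \eqref{stable}, with $t=2/(1+\beta)$,
\begin{equation}\label{gap}
t\,\nu(L',\rho)<1<t\,\nu(L',\rho_0)\qquad(\rho\in\cK).
\end{equation}
Take as nodes the zeros $p_1,\dots,p_n$ of $Q$ in $\Omega$, one on each sphere $[q_j]$, and put $s_j=t\,\theta(p_j)^k$. The zeros of $\det Q$ are simple, so by Lemma \ref{L:div} the function $(z-p_j)^{-1}Q$ is holomorphic and invertible at the two points of $D$ corresponding to $[p_j]$. By the same lemma, the functions in $\cH$ vanishing at all the nodes form exactly $Q\cH$.

Let $g=(f\circ\pi)G_\rho$. By (S2), the solutions $h\in\rH_\rho$ of $A_\rho h=B_\rho g$ correspond to the elements of $t\theta^kf+Q\cH$. Their least norm is
$$
\dist_\rho(t\theta^kf,Q\cH)=t\dist_\rho(f,L'\cH).
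$$
By Douglas' lemma, $P_\rho\ge0$ if and only if $t\,\nu(L',\rho)\le1$. So by \eqref{gap} the problem passes every test in $\cK$ and fails the test $\rho_0$. By Theorem \ref{T:exist} it is unsolvable.

\smallskip

It remains to deduce (1)--(3) from Proposition \ref{P:reps}. If $\Gamma$ is nontrivial, the trace of $\rho$ at a free generator takes infinitely many values, so there are infinitely many classes. This gives (1). The sets in (2) and (3) are closed unions of classes, so each suffices only when it contains every admissible representation. All admissible representations are scalar exactly when $\pi_1(D^+)$ is trivial. If $\pi_1(D^+)$ is cyclic, the range of $\rho$ is generated by scalars, a unitary matrix $U$ and $U^\sharp=\overline{\det U}\,U$, so it is commutative. If $\pi_1(D^+)$ is free of rank at least two, some admissible $\rho$ has noncommutative range.
\end{proof}

On regular domains with finitely many nodes, the uniqueness criterion also takes the form it has in \cite{abcs}.

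\begin{proposition}\label{P:sing}
Let $\Omega$ be regular, and consider a solvable problem with finitely many nodes, no three of them on one sphere $[p]$. It is determinate if and only if some $P_\rho$ is singular. If $P_\rho y=0$ and $y\ne0$, the solution is given by
$$
S\circ\pi=(A_\rho^*y)\star(B_\rho^*y)^{-\star}.
$$
\end{proposition}

\begin{proof}
Polynomials take arbitrary values at such nodes \cite[Section 3]{abcs}. By (S2) and Lemma \ref{L:frame}, it follows that each $A_\rho$ is onto.

Let $P_\rho y=0$ with $y\neq0$. Then $A_\rho^*y$ and $B_\rho^*y$ have the same nonzero norm. For any solution $S$, left multiplication $M$ by $S\circ\pi$ is a contraction on $\rH_\rho$ with $B_\rho=A_\rho M$. Thus $\|M^*A_\rho^*y\|=\|A_\rho^*y\|$, which forces $MB_\rho^*y=MM^*A_\rho^*y=A_\rho^*y$. By (S4) this determines $S$.

Now suppose that every $P_\rho$ is positive definite. Let $f_0$ be a polynomial with $f_0(p_j)=s_j$, let $\cH_0$ be the set of $f\in\cH$ vanishing at the nodes, and put
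$$
\kappa(\rho)=\sup_{0\ne f\in\cH}\frac{\dist_\rho(f_0f,\cH_0)}{\|f\|_\rho}.
$$
As in Step 4, for $t>0$ we have $A_\rho A_\rho^*\ge t^2B_\rho B_\rho^*$ if and only if $t\kappa(\rho)\le1$. Hence $\kappa(\rho)<1$ for each $\rho$. By Lemma \ref{L:frame} and compactness, $t\kappa\le1$ everywhere for some $t>1$. Theorem \ref{T:exist}, applied to the values $ts_j$, gives a solution of the original problem bounded by $1/t$. Adding small multiples of a real polynomial that vanishes at the nodes gives further solutions.
\end{proof}

\section{The indeterminate case}\label{S:indet}

\begin{proof}[Proof of Theorem \ref{T:param}, part (1)]
We follow Nevanlinna's method of passing to the limit in finite problems. The map $\pi$ is conformal, so we may assume that $\Omega=\B$ and $x_0=0$. By Corollary \ref{C:ball}, $\cZ$ meets only countably many spheres. The values of a slice regular function at two points of a sphere determine it on that sphere. So we may keep at most two nodes on each sphere without changing the solution set. Enumerate the remaining nodes.

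The problem with the first $n$ nodes is indeterminate, so its Pick matrix is positive definite \cite{abcs}. By \cite[Section 5]{abcs}, its solutions are the functions
$$
(\Theta_{11}\cE+\Theta_{12})(\Theta_{21}\cE+\Theta_{22})^{-1},\qquad\cE\in\cR(\B,\overline\B),
$$
for a $2\times2$ matrix $\Theta$ of stem functions. It is also shown there that, with $J={\rm diag}(1,-1)$ and a matrix $V$ of stem functions,
$$
J-\Theta(z)J\Theta(w)^*=(1-z\bar w)V(z)P^{-1}V(w)^*
$$
for real $z,w$. By analyticity this holds for all $z,w\in\D$. Thus $\Theta J\Theta^*\le J$ on $\D$. It follows that $\Theta_{22}$ is invertible and that $d=-\Theta_{22}(0)^{-1}\Theta_{21}(0)$ lies in $\B$.

Multiply $\Theta$ on the right by the $J$-unitary matrix $(1-|d|^2)^{-1/2}\left[\begin{smallmatrix}1&\bar d\\d&1\end{smallmatrix}\right]$. This only permutes the parameters $\cE$, and it makes $\Theta_{21}(0)=0$. The Potapov--Ginzburg transform
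$$
U^{(n)}=\begin{bmatrix}\Theta_{12}\Theta_{22}^{-1}&\Theta_{11}-\Theta_{12}\Theta_{22}^{-1}\Theta_{21}\\ \Theta_{22}^{-1}&-\Theta_{22}^{-1}\Theta_{21}\end{bmatrix}
$$
of the $J$-contractive function $\Theta$ is contractive. It describes the same solutions by \eqref{lft}, and $\|U^{(n)}_{22}(z)\|\le|z|$ by the Schwarz lemma.

Let $U$ be a locally uniform limit of a subsequence of $U^{(n)}$, or the last $U^{(n)}$ if there are finitely many nodes. The bound on $U_{22}^{(n)}$ allows us to pass to the limit in \eqref{lft}, both for a fixed parameter and along a convergent sequence of parameters. For fixed $\cE$ the limit satisfies all the interpolation conditions. Conversely, a solution $S$ has a parameter $\cE_n$ for each $n$, and a convergent subsequence of these gives a parameter for $U$.

Finally, $U_{12}$ and $U_{21}$ are nonzero because there is more than one solution. By (S4) they are invertible outside a discrete set. So $S$ determines $Y=\cE(1-U_{22}\cE)^{-1}$, and hence $\cE=Y(1+U_{22}Y)^{-1}$.
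\end{proof}

\begin{proof}[Proof of Theorem \ref{T:param}, part (2)]
Fix a real point $x\in D$. If $d\in\B$, the image of $\overline\B$ under $w\mapsto w(1-dw)^{-1}$ is the ball $\{y:|y|\le|1+dy|\}$. Hence the values at $x$ of the functions \eqref{lft} form a closed ball, possibly of radius zero. We find a problem for which the values at $x$ do not form a ball, beginning with a complex one.

For $M$ meromorphic near $\overline D$ without poles on $\partial D$, let $\mu_M$ be the measure $(2\pi\iota)^{-1}M\,dz$ on $\partial D$. We use three kinds of functions for which $\mu_M$ is real.
\begin{itemize}
\item Let $M_0$ be $-2\partial/\partial z$ of the Green function with pole $x$. Its only pole in $\overline D$ is $x$, with residue $1$, and $\mu_{M_0}$ has a positive continuous density.
\item Let $M_1$ be $\partial/\partial z$ of the harmonic measure of one boundary curve. It is holomorphic, and it is not identically zero because $\partial D$ is disconnected.
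\item Choose $b\in D$ such that $M_1(b)\ne0$, $\theta(b)\ne\theta(x)$, and $\theta(b)$ is not a critical value of $\theta$. For $c\in\C$ there is a function $M^c$, depending real-linearly on $c$, whose only poles in $\overline D$ are simple ones at $b$ and $x$, with residues $c$ and $-c$, and for which $\mu_{M^c}$ is real. It is obtained from a differential of the third kind on the Schottky double of $D$ by subtracting its conjugated reflection.
\end{itemize}
Fix $t_0>0$ so small that $M_{t,c}=M_0+tM_1+M^c$ gives a positive measure for $t\in\{0,t_0\}$ and all small $c$.

Choose $v\in\T$ with ${\rm Im}(vM_1(b))\ne0$, and put $a=b+\eta v$ with $\eta>0$ small. Since $M^c(a)=c/(\eta v)+O(|c|)$, the real-linear equation $M_{t,c}(a)=0$ has a solution
$$
c_t=-\eta v\big(M_0(b)+tM_1(b)\big)+O(\eta^2).
$$
The arguments of $1-c_0$ and $1-c_{t_0}$ are small and differ by $\eta t_0\,{\rm Im}(vM_1(b))+O(\eta^2)$. So these two numbers are linearly independent over $\R$.

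The function $\theta_a=(\theta-\theta(a))/(1-\overline{\theta(a)}\theta)$ has simple zeros $a=a_1,a_2,\dots,a_\ell$ in $D$, all different from $b$ and $x$. Consider the holomorphic functions $f:D\to\overline\D$ with
\begin{equation}\label{corner}
f(b)=\theta_a(b),\qquad f(a_2)=\dots=f(a_\ell)=0,
\end{equation}
and let $\mathcal V$ be the set of their values at $x$. Clearly $\theta_a(x)\in\mathcal V$. As $\eta\to0$, the nodes tend to distinct points and $\theta_a(b)\to0$. So for small $\eta$ the Lagrange polynomial of \eqref{corner} has supremum less than one on $D$, and $\mathcal V$ has interior points.

For any such $f$, the function $k=1-f/\theta_a$ has at most one pole, a simple one at $a$. It vanishes at $b$, and ${\rm Re}\,k\ge0$ a.e.\ on $\partial D$. Since $M_{t,c_t}(a)=0$, the residue theorem gives
$$
0\le{\rm Re}\int_{\partial D}k\,d\mu_{M_{t,c_t}}={\rm Re}\Big((1-c_t)\Big(1-\frac{f(x)}{\theta_a(x)}\Big)\Big)\qquad(t=0,\,t_0).
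$$
Thus $\mathcal V$ has two different supporting lines at $\theta_a(x)$. It is therefore neither a disk nor a point.

Now identify $\C$ with $\C_I$ and read \eqref{corner} as a problem $\NP$ on $\Omega$. Each complex solution $f$ extends to the quaternionic solution with stem function $f(z)e_I+\overline{f(\bar z)}e_{-I}$. Conversely, the $\C_I$-component of the restriction of a quaternionic solution to $\Omega\cap\C_I$ is a complex solution. So the set of values at $x$ of the quaternionic solutions projects orthogonally onto $\mathcal V$. The problem is therefore indeterminate, and this set is not a ball.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abr} M. B. Abrahamse, {\em The Pick interpolation theorem for finitely connected domains}, Michigan Math. J. 26 (1979), 195--203.

\bibitem{aacks} K. Abu-Ghanem, D. Alpay, F. Colombo, D. P. Kimsey and I. Sabadini, {\em Boundary interpolation for slice hyperholomorphic Schur functions}, arXiv:1404.3352.

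\bibitem{abcs} D. Alpay, V. Bolotnikov, F. Colombo and I. Sabadini, {\em Self-mappings of the quaternionic unit ball: multiplier properties, Schwarz-Pick inequality, and Nevanlinna--Pick interpolation problem}, Indiana Univ. Math. J. 64 (2015), 151--180; arXiv:1308.2658.

\bibitem{abcs2} D. Alpay, V. Bolotnikov, F. Colombo and I. Sabadini, {\em Interpolation problems for certain classes of slice hyperholomorphic functions}, Integral Equations Operator Theory 86 (2016), 165--183.

\bibitem{acs} D. Alpay, F. Colombo and I. Sabadini, {\em Slice Hyperholomorphic Schur Analysis}, Birkh\"auser, 2016.

\bibitem{ball} J. A. Ball, {\em A lifting theorem for operator models of finite rank on multiply-connected domains}, J. Operator Theory 1 (1979), 3--25.

\bibitem{ballcl} J. A. Ball and K. F. Clancey, {\em Reproducing kernels for Hardy spaces on multiply connected domains}, Integral Equations Operator Theory 25 (1996), 35--57.

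\bibitem{bc} C. Bisi and D. Cordella, {\em Multipoint Schwarz--Pick Lemma for the quaternionic case}, arXiv:2312.09664.

\bibitem{bol} V. Bolotnikov, {\em Pick matrices and quaternionic power series}, arXiv:1405.3706.

\bibitem{clw} B. Cole, K. Lewis and J. Wermer, {\em Pick conditions on a uniform algebra and von Neumann inequalities}, J. Funct. Anal. 107 (1992), 235--254.

\bibitem{cgss} F. Colombo, G. Gentili, I. Sabadini and D. C. Struppa, {\em Extension results for slice regular functions of a quaternionic variable}, Adv. Math. 222 (2009), 1793--1808.

\bibitem{denjoy} A. Denjoy, {\em Sur une classe de fonctions analytiques}, C. R. Acad. Sci. Paris 188 (1929).

\bibitem{douglas} R. G. Douglas, {\em On majorization, factorization, and range inclusion of operators on Hilbert space}, Proc. Amer. Math. Soc. 17 (1966), 413--415.

\bibitem{fan} K. Fan, {\em Minimax theorems}, Proc. Nat. Acad. Sci. U.S.A. 39 (1953), 42--47.

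\bibitem{fisher69} S. D. Fisher, {\em On Schwarz's lemma and inner functions}, Trans. Amer. Math. Soc. 138 (1969), 229--240.

\bibitem{fisher} S. D. Fisher, {\em Function Theory on Planar Domains}, Wiley, 1983.

\bibitem{gs} G. Gentili and D. C. Struppa, {\em A new theory of regular functions of a quaternionic variable}, Adv. Math. 216 (2007), 279--301.

\bibitem{gp} R. Ghiloni and A. Perotti, {\em Slice regular functions on real alternative algebras}, Adv. Math. 226 (2011), 1662--1691.

\bibitem{heins} M. Heins, {\em Nonpersistence of the Grenzkreis phenomenon for Pick-Nevanlinna interpolation on annuli}, Ann. Acad. Sci. Fenn. Ser. A I 596 (1975).

\bibitem{nev} R. Nevanlinna, {\em \"Uber beschr\"ankte analytische Funktionen}, Ann. Acad. Sci. Fenn. Ser. A 32 (1929), no. 7.

\bibitem{rag} M. Raghupathi, {\em Abrahamse's interpolation theorem and Fuchsian groups}, arXiv:0808.1206.

\bibitem{sch} F. Schaffhauser, {\em On the Narasimhan--Seshadri correspondence for Real and Quaternionic vector bundles}, arXiv:1509.02052.

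\bibitem{wm} N. Wiener and P. Masani, {\em The prediction theory of multivariate stochastic processes, I}, Acta Math. 98 (1957), 111--150.

\end{thebibliography}

\end{document}
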